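\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\bg}{\mathsf{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lint}{\mathcal{L}_{\mathrm{int}}}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\title{Ricci Flow from the Renormalization of Nonlinear Sigma Models\\ without the Hadamard Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carfora, Dappiaggi, Drago and Rinaldi proved, within Euclidean algebraic quantum field theory, that the first order renormalization group flow of the two-dimensional nonlinear Sigma model is the Ricci flow. We give a simpler, self-contained proof of their theorem for arbitrary backgrounds. The Hadamard series and its transport equations are replaced by the subtraction of a single logarithm, whose remainder is controlled by $L^2$ elliptic regularity. A separate elementary argument shows that the same flow is obtained for every locally covariant choice of Wick powers.
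\end{abstract}

\section{Introduction}

The Ricci flow was discovered twice. Hamilton \cite{Hamilton} introduced it as a tool of geometric analysis, while Friedan \cite{Friedan} met it as the leading term in the renormalization of nonlinear Sigma models. The physical computation is short: one contracts a curvature vertex with a propagator which diverges logarithmically on the diagonal, see \textit{e.g.} \cite[Sec.~7.1.1]{Tong}. To turn it into a theorem one needs a framework in which the contraction makes sense. Derivations based on effective field theories with a heat kernel cut-off have been given by Nguyen \cite{Nguyen} and by Grady and Williams \cite{GW}.

We are concerned with the algebraic formulation of Carfora, Dappiaggi, Drago and Rinaldi \cite{CDDR}, which follows the approach of Hollands and Wald \cite{HW01,HW03}. The model is linearised around an arbitrary smooth map $\psi$ from a Riemannian surface $(\Sigma,\gamma)$ to a Riemannian manifold $(M,g)$, and the interaction is expressed through locally covariant Wick powers. Their main result \cite[Thm.~47]{CDDR} states that rescaling the Wick powers by $\gamma\to\lambda^{-2}\gamma$ amounts to replacing $g$ with $g-\nu^2\log(\lambda)\Ric[g]$ in the harmonic Lagrangian, $\nu$ being the expansion parameter.

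The analytic work behind this theorem is done in \cite[App.~A]{CDDR}. There the singular part of a parametrix is sought as a Hadamard series $\sum_nV_n\sigma^n\log\sigma$, where $\sigma$ is half the squared distance. One derives an infinite hierarchy of transport equations for the $V_n$, solves it recursively, sums the series by means of cut-offs, and finds the scaling of each coefficient by induction. The sequel \cite{DDR} relies on the same expansion.

We show that all these steps can be dropped. In normal coordinates the kinetic operator maps $\log\sigma$ to a multiple of the Dirac delta plus a square integrable function. Hence a parametrix differs from $\log\sigma$ by a function of class $H^2$, which in two dimensions is continuous. Its value on the diagonal is all that the Wick powers require, and its scaling is read off from $\log(\lambda^{-2}\sigma)=\log\sigma-2\log\lambda$. From \cite{CDDR} we take only definitions. The analytic input consists of three textbook facts, which are listed in Remark \ref{rem:facts}.

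The idea of this subtraction is classical. For scalar Green functions it defines the Robin function, whose behaviour under conformal changes is well known \cite[Sec.~5.7]{Gustafsson}, \cite[Sec.~3.3]{BK}, and comparison with the flat fundamental solution is the first step of the parametrix method, see \textit{e.g.} \cite[Ch.~4]{Aubin}. Kandel, Mnev and Wernli \cite[Sec.~5]{KMW} use the same subtraction to define tadpoles of a scalar field on a surface, and they relate it to the renormalization group. Our contribution is to show that it yields exactly the Wick powers of \cite{CDDR}, with all the required regularity, and hence the whole theorem.

\vskip .3cm

After fixing the setting in Subsection \ref{sec:setting}, we construct the Wick powers in Section \ref{sec:wick}. The only analytic step is Proposition \ref{prop:finite}. Section \ref{sec:ricci} contains the main result, Theorem \ref{thm:main}, and the Ricci flow equation. Appendix \ref{app}, which is not needed for the proof, extends the result to every family of Wick powers.

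\subsection{General Setting}\label{sec:setting}

A \emph{background} $\bg=(\Sigma,M;\psi,\gamma,g)$ consists of connected, oriented Riemannian manifolds $(\Sigma,\gamma)$ and $(M,g)$, of dimensions $2$ and $D$, and of a map $\psi\in C^\infty(\Sigma;M)$. The manifolds need not be compact or complete, and $\psi$ need not be harmonic. An \emph{arrow} $(\iota,t)\colon\bg\to\widetilde\bg$ is a pair of orientation preserving isometric embeddings $\iota\colon\Sigma\to\widetilde\Sigma$, $t\colon M\to\widetilde M$ with $\widetilde\psi\circ\iota=t\circ\psi$. For $\lambda>0$ we set
\[
\bg_\lambda:=(\Sigma,M;\psi,\lambda^{-2}\gamma,g)\,.
\]
We write $\mu_\gamma$ for the volume form, $\sigma(x,y)$ for half the squared distance on $\Sigma$, and $g^\sharp\in\Gamma(\mathrm S^2\psi^*TM)$ for the inverse of $g$ along $\psi$. The restriction of a kernel $W$ to the diagonal is $[W]$. The spaces of test sections are $\mathcal D^k:=\Gamma_{\mathrm c}(\wedge^2T^*\Sigma\otimes\mathrm S^k\psi^*T^*M)$. A reference length $\ell>0$ is fixed throughout.

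The field is a section $\varphi\in\Gamma(\psi^*TM)$, describing the fluctuation $\exp_\psi(\nu\varphi)$. The linearised model of \cite[Sec.~3]{CDDR} is defined by
\begin{equation}\label{eq:lagrangian}
\mathcal L_{\mathrm{free}}=-\frac{\nu^2}{2}\,g(\varphi,E\varphi)\,\mu_\gamma\,,\qquad
\Lint=\Big[\tr_\gamma(\psi^*g)+\nu\langle\varphi,Q(\psi)\rangle+\frac{\nu^2}{2}\,\theta(\varphi,\varphi)\Big]\mu_\gamma\,.
\end{equation}
Here $E=\tr_\gamma(\nabla^\psi\nabla^\psi)$ is the Laplacian of the pulled back Levi-Civita connection, $Q(\psi)\in\Gamma(\psi^*T^*M)$ is the source term given by the first variation, and
\[
\theta(\varphi,\varphi'):=\gamma^{\alpha\beta}\,g\big(R(\varphi,\partial_\alpha\psi)\varphi',\partial_\beta\psi\big)\,,\qquad
R(X,Y):=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}\,.
\]
The sign of $R$ is the one for which $|\nabla^\psi\varphi|^2+\theta(\varphi,\varphi)$ is the integrand in the second variation of the energy. Since $\sum_ig(R(e_i,X)e_i,Y)=-\Ric(X,Y)$ for an orthonormal basis $\{e_i\}$, we have
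\begin{equation}\label{eq:trace}
\langle g^\sharp,\theta\rangle=-\tr_\gamma\big(\psi^*\Ric[g]\big)\,.
\end{equation}

\begin{remark}\label{rem:facts}
We use the following standard facts \cite[Chs.~4 and 5]{Taylor}, where $B\subset\R^2$ is an open disc.
\begin{itemize}
\item[(E1)] If $L$ is a second order elliptic system with smooth coefficients and $u$ is a distribution with $Lu\in H^s_{\mathrm{loc}}$, then $u\in H^{s+2}_{\mathrm{loc}}$. In particular $u$ is smooth wherever $Lu$ is.
\item[(E2)] Given a smooth metric on $\overline B$ and a smooth metric connection on $\overline B\times\R^D$, the Dirichlet problem is well posed: the connection Laplacian is an isomorphism $H^2(B)\cap H^1_0(B)\to L^2(B)$.
\item[(E3)] $H^2(B)$ embeds continuously in $C^0(\overline B)$.
\end{itemize}
\end{remark}

\section{Locally Covariant Wick Powers}\label{sec:wick}

In this section we first assign to each parametrix a finite value on the diagonal, and then we use that value to order the powers of the field.

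\subsection{The finite part of a parametrix}

\begin{definition}\label{def:par}
A \emph{parametrix} on $\bg$ is a continuous, symmetric linear map $P\colon\mathcal D^1\to\Gamma(\psi^*TM)$ such that
\[
P(\mu_\gamma E\varphi)=4\pi\varphi+K\varphi\qquad\forall\varphi\in\Gamma_{\mathrm c}(\psi^*TM)\,,
\]
where $K$ has a smooth kernel. We denote the set of parametrices by $\Par[\bg]$.
\end{definition}

The factor $4\pi$ gives the kernels the normalization used in \cite[Thm.~47]{CDDR}, \textit{cf.} Remark \ref{rem:conventions}. For each $y\in\Sigma$, the map $\omega\mapsto(P\omega)(y)$ is a distribution $P(\cdot,y)$, and
\begin{equation}\label{eq:green}
E\,P(\cdot,y)=4\pi\delta_y\Id+K(\cdot,y)\,.
\end{equation}
By symmetry the analogous equation holds in the second variable. Applying (E1) to $E_x+E_y$ on $\Sigma\times\Sigma$, we see that $P(x,y)$ is smooth off the diagonal and that any two parametrices differ by a smooth kernel.

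\begin{proposition}\label{prop:finite}
Let $P\in\Par[\bg]$. In any smooth local frame of $\psi^*TM$ the limit
\begin{equation}\label{eq:finite}
w_P[\bg]^{ab}(y):=\lim_{x\to y}\Big(P^{ab}(x,y)-g^{ab}(\psi(y))\log\frac{\sigma(x,y)}{\ell^2}\Big)
\end{equation}
exists, and it defines a smooth section $w_P[\bg]$ of $\mathrm S^2\psi^*TM$.
\end{proposition}

\begin{proof}
Let $y$ vary in a small open set over which we have chosen orthonormal frames of $T\Sigma$ and of $\psi^*TM$. Use normal coordinates $x=\exp_y(z)$, with $z$ in a small disc $B$ independent of $y$, and trivialize $\psi^*TM$ by parallel transport along the geodesics issuing from $y$. Then $\gamma_{\alpha\beta}=\delta_{\alpha\beta}+O(|z|^2)$ and all connection coefficients vanish at $z=0$. By Taylor's formula $E$ becomes
\[
E_y=\Delta+\sum_{|I|=|J|\leq2}a_{IJ}(y,z)\,z^I\partial_z^J\,,
\]
where $\Delta$ is the flat Laplacian, $I,J$ are multi-indices and the matrices $a_{IJ}$ are smooth in $(y,z)$.

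In these coordinates $\log(\sigma/\ell^2)$ is the function $h(z):=\log(|z|^2/2\ell^2)$, which does not depend on $y$ and satisfies $\Delta h=4\pi\delta_0$. Each of the distributions $z^I\partial^Jh$ with $|I|=|J|\leq 2$ lies in $L^2(B)$, being either $h$ itself or a bounded function. (For $|J|=2$ there is no term supported at the origin, because $z^I\partial_\alpha h$ is Lipschitz.)

Set $v_y(z):=P(\exp_yz,y)-h(z)\Id$, and fix $\chi\in C^\infty_{\mathrm c}(B)$ equal to $1$ near the origin. On account of \eqref{eq:green} the two deltas cancel, leaving
\[
E_y(\chi v_y)=F_y:=\chi K(\exp_y\cdot\,,y)+[E_y,\chi]v_y-\chi\sum_{|I|=|J|\leq 2}a_{IJ}(y,\cdot)\,z^I\partial^Jh\,.
\]
The first two terms are smooth in $(y,z)$, since the commutator vanishes near $z=0$. The others are fixed $L^2$ functions multiplied by smooth functions of $(y,z)$. Hence $y\mapsto F_y$ is a smooth map into $L^2(B)$. By (E1) the compactly supported distribution $\chi v_y$ lies in $H^2\cap H^1_0$, and by (E2)
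\[
\chi v_y=E_y^{-1}F_y\,.
\]
The isomorphism $E_y$ depends smoothly on $y$ in operator norm, hence so does its inverse. By (E3), $y\mapsto\chi v_y$ is therefore a smooth map into $C^0(\overline B)$. In particular $v_y(z)$ is jointly continuous and $v_y(0)$ is smooth in $y$.

Finally, passing to an arbitrary smooth frame turns $h\Id$ into $\big(g^{ab}(\psi(y))+O(|z|)\big)h$. As $|z|\,h(z)\to0$, the limit \eqref{eq:finite} exists locally uniformly in $y$ and equals the tensor $v_y(0)$. It is symmetric because $P^{ab}(x,y)=P^{ba}(y,x)$.
\end{proof}

\begin{remark}\label{rem:hadamard}
In \cite{CDDR} the finite part is defined as $[W_P]$, where $P=V\log(\sigma/\ell^2)+W_P$ is a local Hadamard representation with $V$ and $W_P$ smooth. For any such representation, finiteness of the limit \eqref{eq:finite} forces $[V]=g^\sharp$. Then $V^{ab}(x,y)-g^{ab}(\psi(y))=O(\sigma^{1/2})$, and the limit equals $[W_P]$. Thus $w_P=[W_P]$. This remark serves only to identify our objects with those of \cite{CDDR}.
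\end{remark}

\begin{lemma}\label{lem:scaling}
For all $\lambda>0$ we have $\Par[\bg_\lambda]=\Par[\bg]$ and
\[
w_P[\bg_\lambda]=w_P[\bg]+2\log(\lambda)\,g^\sharp\,.
\]
\end{lemma}

\begin{proof}
The scaling multiplies $E$ by $\lambda^2$ and $\mu_\gamma$ by $\lambda^{-2}$, so Definition \ref{def:par} is unaffected. In \eqref{eq:finite} it only replaces $\log\sigma$ with $\log\sigma-2\log\lambda$.
\end{proof}

\subsection{Wick ordered powers}

A \emph{local functional} is a finite sum of terms $\varphi\mapsto\int_\Sigma\langle\varphi^{\otimes k},\omega\rangle$ with $\omega\in\mathcal D^k$. For $w\in\Gamma(\mathrm S^2\psi^*TM)$, let $\Upsilon_w$ act on local functionals by applying $\frac12w^{ab}\partial^2/\partial\varphi^a\partial\varphi^b$ to the integrand. A \emph{local observable} on $\bg$ is a family of local functionals $F(P,\cdot)$, $P\in\Par[\bg]$, such that
\begin{equation}\label{eq:equivariance}
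F(P',\cdot)=\exp\big(\Upsilon_{[P'-P]}\big)F(P,\cdot)\qquad\forall P,P'\in\Par[\bg]\,.
\end{equation}
These form a subspace of the algebra of observables of \cite{CDDR}. The product of that algebra will not be needed, because the interacting Lagrangian is linear in the Wick powers. By Lemma \ref{lem:scaling}, $\bg$ and $\bg_\lambda$ have the same local observables. This identification is the scaling map $\varsigma_\lambda$ of \cite{CDDR}, which leaves the kernels of the parametrices unchanged.

In this language the axioms of \cite[Def.~39]{CDDR} take the following form.

\begin{definition}\label{def:wick}
A \emph{family of Wick powers} $\Phi^\bullet$ assigns to each $\bg$, $k\geq0$ and $\omega\in\mathcal D^k$ a local observable $\Phi^k[\bg](\omega)$, linear in $\omega$, with the following properties.
\begin{enumerate}
\item For each arrow $(\iota,t)\colon\bg\to\widetilde\bg$, with the bundles identified through $\mathrm dt$,
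\[
\Phi^k[\widetilde\bg](\iota_*\omega,\widetilde P,\widetilde\varphi)=\Phi^k[\bg](\omega,\iota^*\widetilde P,\iota^*\widetilde\varphi)\,.
\]
\item $\Phi^0[\bg](\omega)=\int_\Sigma\omega$ and $\Phi^1[\bg](\omega)=\int_\Sigma\langle\varphi,\omega\rangle$. The derivative of $\Phi^k[\bg](\omega)$ with respect to $\varphi$ in the direction $\eta$ is $k\,\Phi^{k-1}[\bg](\eta\lrcorner\,\omega)$.
\item The rescaled power $(S_\lambda\Phi^k)[\bg]:=\Phi^k[\bg_\lambda]$ is a polynomial in $\log\lambda$, whose degree has a bound independent of $\bg$ and $\omega$.
\item If $\bg_s$, $s\in\R^d$, is a smooth, compactly supported variation of $(\gamma,g)$ and $P_s\in\Par[\bg_s]$ is a smooth family, then $\Phi^k[\bg_s](\omega,P_s,0)=\int_\Sigma\langle u_s,\omega\rangle$ with $u_s(x)$ smooth in $(s,x)$.
\end{enumerate}
In the last item, $P_s$ is called smooth if the kernel of $K_s$, and that of $P_s$ off the diagonal, are smooth in $(s,x,y)$. This includes the pseudodifferential families considered in \cite{CDDR}.
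\end{definition}

\begin{example}\label{ex:wick}
Set
\[
\wick{\Phi^k}[\bg](\omega,P,\varphi):=\exp\big(\Upsilon_{w_P[\bg]}\big)\int_\Sigma\langle\varphi^{\otimes k},\omega\rangle\,.
\]
By Remark \ref{rem:hadamard} this is the family of \cite[Ex.~43]{CDDR}. In particular
\begin{equation}\label{eq:square}
\wick{\Phi^2}[\bg](\omega,P,\varphi)=\int_\Sigma\big\langle\varphi\otimes\varphi+w_P[\bg],\omega\big\rangle\,.
\end{equation}
Let us check the axioms. Equation \eqref{eq:finite} gives $w_{P'}=w_P+[P'-P]$, whence \eqref{eq:equivariance}. Property 1 holds because the limit \eqref{eq:finite} can be computed in an arbitrarily small neighbourhood of $y$. Property 2 holds because $\Upsilon_w$ commutes with derivatives in $\varphi$, and Property 3 follows from Lemma \ref{lem:scaling}. Property 4 follows from the smoothness of $w_{P_s}[\bg_s](y)$ in $(s,y)$, which is the proof of Proposition \ref{prop:finite} with the parameter $y$ replaced by $(s,y)$.
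\end{example}

\section{Renormalization and Ricci flow}\label{sec:ricci}

A family of Wick powers turns the interaction in \eqref{eq:lagrangian} into a local observable. For $f\in C^\infty_{\mathrm c}(\Sigma)$ one sets
\begin{equation}\label{eq:Lint}
\Lint[\Phi^\bullet][\bg](f):=\int_\Sigma f\tr_\gamma(\psi^*g)\,\mu_\gamma+\nu\,\Phi^1[\bg](fQ(\psi)\mu_\gamma)+\frac{\nu^2}{2}\,\Phi^2[\bg](f\theta\mu_\gamma)\,.
\end{equation}
The \emph{renormalized Lagrangian at scale $\lambda$} is $\mathcal L_{\mathrm{int},\lambda}[\Phi^\bullet]:=\Lint[S_\lambda\Phi^\bullet]$. We can now prove \cite[Thm.~47]{CDDR}.

\begin{theorem}\label{thm:main}
Let $\Phi^\bullet=\wick{\Phi^\bullet}$ be the family of Example \ref{ex:wick}. For every background $\bg$, every $\lambda>0$ and every $f\in C^\infty_{\mathrm c}(\Sigma)$,
\[
\mathcal L_{\mathrm{int},\lambda}[\Phi^\bullet][\bg](f)=\int_\Sigma f\tr_\gamma(\psi^*g_{\log\lambda})\,\mu_\gamma+\nu\,\Phi^1[\bg](fQ(\psi)\mu_\gamma)+\frac{\nu^2}{2}\,\Phi^2[\bg](f\theta\mu_\gamma)\,,
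\]
where
\begin{equation}\label{eq:metric}
g_{\log\lambda}:=g-\nu^2\log(\lambda)\Ric[g]\,.
\end{equation}
\end{theorem}

\begin{proof}
Only the last term of \eqref{eq:Lint} changes when $\Phi^\bullet$ is replaced by $S_\lambda\Phi^\bullet$. By \eqref{eq:square}, Lemma \ref{lem:scaling} and \eqref{eq:trace}, for all $P$ and $\varphi$ the change is
\begin{align*}
\frac{\nu^2}{2}\int_\Sigma f\,\big\langle w_P[\bg_\lambda]-w_P[\bg],\theta\big\rangle\,\mu_\gamma
&=\nu^2\log(\lambda)\int_\Sigma f\,\langle g^\sharp,\theta\rangle\,\mu_\gamma\\
&=-\nu^2\log(\lambda)\int_\Sigma f\tr_\gamma\big(\psi^*\Ric[g]\big)\,\mu_\gamma\,.
\end{align*}
Adding it to the first term of \eqref{eq:Lint} gives the statement.
\end{proof}

\begin{lemma}[Ricci flow]\label{lem:ricci}
Set $\lambda=e^{2\tau}$ and $g(\tau):=g_{2\tau}$. Then, locally uniformly on $M$ and in $\tau$,
\[
\frac{\mathrm d}{\mathrm d\tau}g(\tau)=-2\nu^2\Ric[g]=-2\nu^2\Ric[g(\tau)]+O(\nu^4)\,.
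\]
\end{lemma}

\begin{proof}
The first equality follows by differentiating \eqref{eq:metric}. On compact sets $g(\tau)-g=O(\nu^2)$ in the $C^2$ norm, so $g(\tau)$ is a metric there for small $\nu$. Since the Ricci tensor is a smooth function of the $2$-jet of the metric, $\Ric[g(\tau)]=\Ric[g]+O(\nu^2)$.
\end{proof}

\begin{remark}\label{rem:conventions}
Two points need care in a comparison with \cite{CDDR}. First, that paper asks $PE-\Id$ to be smoothing and also sets $[V]=g^\sharp$. These two normalizations differ by a factor $4\pi$. The coefficient in \cite[Thm.~47]{CDDR} is computed with the second, which we have adopted. If all parametrices are multiplied by a constant $\kappa\neq0$, so are the logarithm to be subtracted and the finite part, and \eqref{eq:metric} becomes $g-\kappa\nu^2\log(\lambda)\Ric[g]$. The first normalization is the case $\kappa=1/4\pi$.

Second, the sign in Lemma \ref{lem:scaling} agrees with the scaling of the singular part found in \cite[App.~A]{CDDR}, although the opposite sign is quoted for $[W_P]$ in the body of that paper. Combined with the minus sign in \eqref{eq:trace}, it gives exactly the metric \eqref{eq:metric} stated there.
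\end{remark}

\appendix

\section{Independence from the family of Wick powers}\label{app}

As observed in \cite[Rem.~48]{CDDR}, Theorem \ref{thm:main} holds for another family of Wick powers precisely when the difference of the two Wick squares is scale invariant. In \cite[Thms.~45, 46]{CDDR} such differences are studied through the Peetre--Slov\'ak theorem and the methods of \cite{KMM}. Here we prove directly that they do not depend on $\gamma$ at all. The device of gluing countably many local data along a convergent sequence of points is borrowed from the theory of natural operators, \textit{cf.} \cite{Epstein,NS}.

\begin{lemma}\label{lem:glue}
Let $c$ assign to each background a continuous section $c[\bg]$ of $\mathrm S^k\psi^*TM$. Assume that $c[\bg]=c[\widetilde\bg]\circ\iota$ for all arrows $(\iota,\Id_M)\colon\bg\to\widetilde\bg$, and that $c[\bg_\lambda](x)$ is a polynomial in $\log\lambda$ for all $\bg$ and $x$. Then
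\[
c[\bg]=T\circ\psi\,,\qquad\text{where}\quad T(p):=c[\R^2,M;p,\delta,g](0)\in\mathrm S^kT_pM
\]
is the value of $c$ for the Euclidean plane and the constant map to $p\in M$.
\end{lemma}

\begin{proof}
Fix $x\in\Sigma$ and put $p=\psi(x)$. Identify a neighbourhood of $p$ with $\R^D$, so that $p=0$. Identify a neighbourhood of $x$, which $\psi$ maps into the former, with $\R^2$ by an oriented chart in which $x=0$ and $\gamma_{\alpha\beta}(0)=\delta_{\alpha\beta}$. In the half-plane $\{z^1>0\}$ choose points $z_n\to0$ and smooth functions $0\leq\chi_n\leq1$ with disjoint compact supports, such that $\chi_n=1$ on a disc $U_n$ centred at $z_n$. Let $\iota_n(z):=\lambda_n(z-z_n)$ and
\[
\psi':=\sum_n\chi_n\,(\psi\circ\iota_n)\,,\qquad
\gamma'_{\alpha\beta}:=\delta_{\alpha\beta}+\sum_n\chi_n\,(\gamma_{\alpha\beta}\circ\iota_n-\delta_{\alpha\beta})\,.
\]
For fixed $n$, the $n$-th summands tend to zero with all their derivatives as $\lambda_n\to0$. Choose $0<\lambda_n<1/n$ so that their $C^n$ norms are at most $2^{-n}$. Then $\psi'$ and $\gamma'$ are smooth, and at each point $\gamma'$ is a convex combination of positive definite matrices. Thus $\bg':=(\R^2,M;\psi',\gamma',g)$ is a background.

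On $U_n$ we have $\psi'=\psi\circ\iota_n$ and $\gamma'=\iota_n^*(\lambda_n^{-2}\gamma)$, so $c[\bg'](z_n)=c[\bg_{\lambda_n}](x)$. On $\{z^1<0\}$ we have $\psi'=p$ and $\gamma'=\delta$, so $c[\bg']=T(p)$ there, translations being arrows. Continuity of $c[\bg']$ at the origin gives $c[\bg_{\lambda_n}](x)\to T(p)$. A polynomial in $\log\lambda$ which converges along a sequence $\lambda_n\to0$ is constant, hence $c[\bg](x)=T(p)$.
\end{proof}

\begin{proposition}
For every family of Wick powers $\Phi^\bullet$ there are sections $T_j$ of $\mathrm S^jTM$, depending on the background only through $(M,g)$, with $T_0=1$ and $T_1=0$, such that
\begin{equation}\label{eq:ambiguity}
\Phi^k[\bg](\omega)=\sum_{j=0}^k\binom kj\,\wick{\Phi^{k-j}}[\bg]\big((T_j\circ\psi)\lrcorner\,\omega\big)\,.
\end{equation}
In particular Theorem \ref{thm:main} holds for every family of Wick powers, with the same metric \eqref{eq:metric}.
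\end{proposition}

\begin{proof}
For $k\leq1$, \eqref{eq:ambiguity} is part of Property 2 in Definition \ref{def:wick}. Assume it in degrees less than $k$, and let $C[\bg](\omega)$ be $\Phi^k[\bg](\omega)$ minus the terms with $j<k$. By Property 2, the inductive hypothesis and the identity $(k-j)\binom kj=k\binom{k-1}{j}$, the derivative of $C[\bg](\omega)$ in $\varphi$ vanishes. By \eqref{eq:equivariance} it does not depend on $P$ either. Property 4, applied to a constant family, gives $C[\bg](\omega)=\int_\Sigma\langle c[\bg],\omega\rangle$ with $c[\bg]$ smooth.

Property 1 yields the first hypothesis of Lemma \ref{lem:glue}. By Property 3, $\int_\Sigma\langle c[\bg_\lambda],\omega\rangle$ is a polynomial in $\log\lambda$ of degree bounded independently of $\omega$. By Lagrange interpolation the same holds for $c[\bg_\lambda](x)$, which is the second hypothesis. Hence $c[\bg]=T_k\circ\psi$, completing the induction.

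For $k=2$ we obtain $\Phi^2[\bg](\omega)-\wick{\Phi^2}[\bg](\omega)=\int_\Sigma\langle T_2\circ\psi,\omega\rangle$, which does not depend on $\gamma$. Therefore $S_\lambda\Phi^2-\Phi^2=S_\lambda\wick{\Phi^2}-\wick{\Phi^2}$, and this difference is all that enters the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
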